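\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bF}{\mathbb F}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
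\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Separability of the generalized Verschiebung]{Separability of the generalized Verschiebung on non-ordinary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, on any smooth projective curve of genus at least two in characteristic $p$, pull-back by Frobenius is a generically \'etale map on the moduli space of bundles of rank $r$ and trivial determinant, provided $p\nmid r$. This removes the ordinarity hypothesis from a theorem of Mehta and Subramanian. More generally, on a non-ordinary curve, Frobenius pull-back of $G$-bundles of degree zero is generically \'etale exactly when the reductive group $G$ is semisimple and $p$ does not divide the determinant of its Cartan matrix. There is no restriction on the characteristic.
\end{abstract}
\maketitle

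\section{Introduction}

\subsection{}
Let $X$ be a smooth projective curve of genus $g\ge2$ in characteristic $p>0$, and let $F:X\to X'$ be the relative Frobenius. Pulling back line bundles gives the Verschiebung $\Pic^0(X')\to\Pic^0(X)$, an isogeny which is separable if and only if $X$ is ordinary. In rank $r$ the same operation gives a rational map
\begin{equation}\label{E:Vr}
V_r:\SU_{X'}(r)\dashrightarrow\SU_X(r)
\end{equation}
between the moduli spaces of semistable bundles with trivial determinant, known as the generalized Verschiebung.

Mehta and Subramanian \cite{MS} showed that $V_r$ is generically \'etale when $X$ is ordinary. It is natural to ask what happens on the remaining curves. The answer differs from the one for line bundles, and a first form of it is the following.

\begin{thm*}
If $p\nmid r$, then $V_r$ is generically \'etale for every curve of genus at least two.
\end{thm*}

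The map $V_r$ is known to be dominant on all curves; see Osserman \cite[Appendix A]{Os}, and Cao--Su \cite{CS} for arbitrary degree. Its degree in rank two on a general curve has been computed by Osserman \cite{Os} and Lange--Pauly \cite{LaP} in genus two, and by Kondo--Wakabayashi \cite{KW} and Zhang \cite{Zh} in any genus. On non-ordinary curves, equations for $V_r$ were found when $g=r=2$ and $p\le3$ by Laszlo--Pauly \cite{LP} and Ducrohet \cite{Du}. Outside such explicit cases, we know of no earlier result on its separability for a non-ordinary curve.

\subsection{}
We now describe the obstacles and how they are overcome. Let $B=F_*\cO_X/\cO_{X'}$. The differential of Frobenius pull-back at a bundle $E$ is governed by the space
\[K(E)=H^0(X',\cEnd(E)\otimes B).\]
It contains the scalars $H^0(X',B)$, and the task is to find one $E$ for which it contains nothing else. If $X$ is ordinary, the trivial bundle will do. On any curve, a theorem of Raynaud \cite{Ra} removes the off-diagonal part of $K(E)$ when $E$ is a general sum of line bundles. However, $r$ copies of $H^0(X',B)$ remain on the diagonal, and they survive on iterated extensions of these line bundles.

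The main idea is to show that elements of $K(E)$, for $E$ general, satisfy extra equations. An element $s\in K(E)$ is a Higgs field on $F^*E$ such that the connection $\nabla^{\mathrm{can}}+ts$ has zero $p$-curvature modulo $t^2$. We prove that for general $E$ the $p$-curvature vanishes modulo $t^p$. This is a closed condition, so it can be tested on a well-chosen extension. There it forces the extension to split over a line bundle $\cO(-Z)$ with $\deg Z\le(2g-2)/p$, which a general extension does not do. Rank two needs a separate argument. So does characteristic two, where the extra equations are empty.

Finally, we pass from vector bundles to $G$-bundles through subgroups $H\subset G$ of maximal rank whose simple factors are of type $A$. The cohomology coming from $\fg/\fh$ is killed by a general bundle for the maximal torus.

\subsection{}
Several ingredients have classical models. The first-order step is the Petri map argument of Brill--Noether theory. The vanishing modulo $t^p$ is a truncated form of a fact from symplectic geometry: a Lagrangian submanifold of a cotangent bundle whose projection has constant rank meets the cotangent fibres in pieces of affine subspaces. The bound on line subbundles of $B$ goes back to Tango \cite{Ta}. Killing the cohomology of a complementary representation by a general torus bundle, in order to prove generic \'etaleness, is a technique of Fr\u a\c til\u a \cite[\S3.2]{Fr}.

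Our method relies on degenerating to extensions of bundles of the same slope. It therefore treats the component of degree zero, which is the one containing \eqref{E:Vr}. For other degrees we only obtain rank two in odd characteristic (Proposition~\ref{P:rank2}).

\subsection{}
We fix notation and state the results. The field $k$ is algebraically closed of characteristic $p>0$, and $X$ is a smooth connected projective curve over $k$ of genus $g\ge2$. We put $a=\dim H^0(X',B)$, so that $X$ is ordinary if and only if $a=0$.

For a connected reductive group $G$ with Lie algebra $\fg$, let $\Bun_G(X)$ be the stack of $G$-bundles and $\Bun^0_G(X)$ the connected component of the trivial bundle. Pull-back by $F$ is a morphism
\[\Ver_G:\Bun_G(X')\to\Bun_G(X).\]

\begin{thm}\label{T:vb}
Let $r\ge1$, and assume that $p$ and $r$ are not both even. For a general vector bundle $E$ of rank $r$ and degree zero on $X'$,
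\[H^0(X',\cEnd(E)\otimes B)=H^0(X',B)\cdot\id_E.\]
\end{thm}

\begin{thm}\label{T:G}
The morphism $\Ver_G$ is generically \'etale on $\Bun_G^0(X')$ if and only if one of the following holds:
\begin{enumerate}
\item $X$ is ordinary;
\item $G$ is semisimple and $p$ does not divide the determinant of its Cartan matrix.
\end{enumerate}
If neither holds, then $\Ver_G$ is \'etale at no point of $\Bun_G(X')$.
\end{thm}

For example, (2) holds for $G_2$, $F_4$ and $E_8$ in every characteristic.

\begin{cor}\label{C:SU}
If $p\nmid r$, then $V_r$ is generically \'etale. Moreover, on a general $\SL_r$-bundle on $X$, the $\SL_r$-connections with zero $p$-curvature form a non-empty, finite and reduced scheme.
\end{cor}

A continuous representation $\rho:\pi_1(X)\to\SL_r(\overline\bF_p)$ defines a vector bundle $E_\rho$. Ducrohet and Mehta \cite{DM} showed that such bundles are dense in the moduli space. We can add a condition on their cohomology. Here $\ad^0\rho$ denotes the representation on traceless matrices.

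\begin{cor}\label{C:pi1}
Let $k=\overline\bF_p$ and $p\nmid r$. The stable bundles $E_\rho$ for which
\[\dim H^1(\pi_1(X),\ad^0\rho)=(r^2-1)(g-1)\]
are Zariski dense in $\SU_X(r)$.
\end{cor}

\begin{rem}
This is the largest dimension possible when $E_\rho$ is stable. The corollary applies in particular to curves of $p$-rank zero, for which $H^1(\pi_1(X),\bF_p)=0$.
\end{rem}

\section{Preliminaries}

\subsection{Notation}
We write $\omega$ and $\omega'$ for the canonical bundles of $X$ and $X'$. Cohomology is taken on $X'$ unless another space is indicated. If $E$ is a $G$-bundle and $W$ is a representation of $G$, then $W_E$ is the associated vector bundle. The sheaf of traceless endomorphisms is $\cEnd_0$.

The stacks $\Bun_G(X')$ are smooth, and their connected components are indexed by $\pi_1(G)$; see \cite{Ho}. In particular, the stack $\Bun_r^d$ of vector bundles of rank $r$ and degree $d$ on $X'$ is irreducible, and so is $\Bun_G(X')$ when $G$ is semisimple and simply connected.

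We fix a dense affine open $X^\circ\subset X$ with an \'etale coordinate $x$, and put $\partial=d/dx$. Thus $\partial^p=0$. The coordinate on $X'$ which pulls back to $x^p$ is denoted by $x'$.

\subsection{Locally exact differentials}
The differential identifies $B$ with the kernel of the Cartier operator $C:F_*\omega\to\omega'$. Over $X^\circ$ we have
\begin{equation}\label{E:Cartier}
C(u\,dx)=-\partial^{p-1}(u)\,dx'.
\end{equation}

\begin{thm}[{\cite[\S4.1]{Ra}}]\label{T:Raynaud}
The sheaf $B$ is a vector bundle of rank $p-1$ and slope $g-1$, and $\langle df,dh\rangle=C(f\,dh)$ is a perfect pairing $B\otimes B\to\omega'$. For general $L\in\Pic^0(X')$ we have $H^0(L\otimes B)=0$.
\end{thm}

By Riemann--Roch, $h^0(W\otimes B)=h^1(W\otimes B)$ for every vector bundle $W$ of degree zero.

\begin{lemma}\label{L:Tango}
If a line bundle $M$ has a non-zero map to $B$, then $p\deg M\le2g-2$. Equality implies $F^*M\simeq\omega$, and only finitely many $M$ have this property.
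\end{lemma}
\begin{proof}
The map $M\to B\subset F_*\omega$ gives a non-zero map $F^*M\to\omega$ by adjunction. The finiteness holds because $F^*$ is an isogeny on Jacobians.
\end{proof}

\begin{lemma}\label{L:twist}
Let $W$ be a representation of a torus $T$ in which the weight zero does not occur. Then $H^0(W_E\otimes B)=0$ for a general $T$-bundle $E$ of degree zero.
\end{lemma}
\begin{proof}
Isomorphism classes of $T$-bundles of degree zero form an abelian variety, and every non-trivial character of $T$ maps it onto $\Pic^0(X')$. Apply Theorem~\ref{T:Raynaud} to each of the finitely many weights.
\end{proof}

\subsection{The differential of the Verschiebung}

\begin{lemma}\label{L:etale}
The morphism $\Ver_G$ is \'etale at $E$ if and only if $H^0(\fg_E\otimes B)=0$.
\end{lemma}
\begin{proof}
Both stacks are smooth. The map on tangent complexes is the shift of $R\Gamma(X',\fg_E)\to R\Gamma(X,F^*\fg_E)$. The exact sequence
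\[0\to\fg_E\to F_*F^*\fg_E\to\fg_E\otimes B\to0\]
shows that it is a quasi-isomorphism exactly when $\fg_E\otimes B$ has no cohomology. Since $\deg\fg_E=0$, this is equivalent to the vanishing of $H^0$.
\end{proof}

\subsection{Deforming sections}\label{S:deform}
Fix $r$ and $d$. Let $m\ge a$ be the minimum of $\dim K(E)$ on $\Bun_r^d$, and let $\cU\subset\Bun_r^d$ be the dense open substack where it is attained. As $\cU$ is reduced, Grauert's theorem shows that the spaces $K(E)$ form a vector bundle on $\cU$ whose formation commutes with arbitrary base change.

Let $R$ be an Artin local $k$-algebra with residue field $k$, and let $E$ be a vector bundle on $X'_R$. We still write $K(E)=H^0(X'_R,\cEnd(E)\otimes B)$. The rule
\[\{A\otimes\beta,\tilde A\otimes\tilde\beta\}=[A,\tilde A]\otimes\langle\beta,\tilde\beta\rangle\]
defines a bilinear map $K(E)\times K(E)\to H^0(X'_R,\cEnd(E)\otimes\omega')$. For a class $\eta\in H^1(X'_R,\cEnd(E))$ we put
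\[b_\eta(s,\tilde s)=\tr\big(\eta\cup\{s,\tilde s\}\big)\in H^1(X'_R,\omega')=R.\]

\begin{lemma}\label{L:Petri}
\begin{enumerate}
\item If $E\in\cU(R)$, then $\{s,\tilde s\}=0$ for all $s,\tilde s\in K(E)$.
\item For any $E\in\Bun_r^d(k)$ and any $\eta$, the radical of $b_\eta$ has dimension at least $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The class $\eta$ defines a deformation of $E$ over $R[\epsilon]$. The obstruction to extending $s\in K(E)$ to this deformation is $[\eta,s]\in H^1(X'_R,\cEnd(E)\otimes B)$. Pairing it with $\tilde s$ gives $b_\eta(s,\tilde s)$, because $\tr([\eta,A]\tilde A)=\tr(\eta[A,\tilde A])$. Hence $b_\eta(s,\cdot)=0$ whenever $s$ extends.

(1) Every $s$ extends along every $\eta$, by base change on $\cU$. Serre duality identifies $H^0(X'_R,\cEnd(E)\otimes\omega')$ with $\Hom_R(H^1(X'_R,\cEnd(E)),R)$, so $\{s,\tilde s\}=0$.

(2) Prolong the deformation to a bundle $\cE$ on $X'_{k[[\tau]]}$. The module of sections of $\cEnd(\cE)\otimes B$ is free of rank at least $m$. Its reduction modulo $\tau$ injects into $K(E)$ and consists of sections which extend along $\eta$.
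\end{proof}

\section{Proof of Theorem~\ref{T:vb}}

We assume that $p$ is odd until \S\ref{S:two}.

\subsection{Straight sections}
Let $E$ be a vector bundle on $X'$, and let $\nabla$ be the canonical connection on $F^*E$. Through $B\subset F_*\omega$, an element $s\in K(E)$ is a section of $\cEnd(F^*E)\otimes\omega$. Over $X^\circ$ we write
\[s=S\,dx,\qquad D=\nabla_\partial,\qquad \dot S=[D,S].\]
A dot will always denote the covariant derivative along $\partial$. By \eqref{E:Cartier}, a section $S\,dx$ of $\cEnd(F^*E)\otimes\omega$ lies in $K(E)$ exactly when $\ad(D)^{p-1}S=0$.

The $p$-curvature of $\nabla+ts$, evaluated on $\partial$, is
\[\psi(t)=(D+tS)^p=\psi_1t+\dots+\psi_{p-1}t^{p-1}+S^pt^p.\]
Put $\delta_t=\ad(D+tS)$. In characteristic $p$ we have $\sum_iA^iSA^{p-1-i}=\ad(A)^{p-1}S$ for any operator $A$. Therefore
\begin{equation}\label{E:derivatives}
\frac{d\psi}{dt}=\delta_t^{p-1}S,\qquad
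\frac{d^2\psi}{dt^2}=\sum_{i+j=p-2}\delta_t^i\,[S,\delta_t^jS].
\end{equation}
In particular $\psi_1=0$.

\begin{defi}
We call $s\in K(E)$ \emph{straight} if $\psi_i=0$ for all $i\le p-1$.
\end{defi}

\begin{lemma}\label{L:bracket}
Let $E$ be a vector bundle on $X'_R$ with $R$ as in \S\ref{S:deform}, let $s\in K(E)$, and put $\delta=\ad(D)$. Then
\[\{s,s\}=-\Big(\sum_{i+j=p-2}\delta^i[S,\delta^jS]\Big)dx'.\]
\end{lemma}
\begin{proof}
In a local frame of $E$, the operator $\delta$ is $\partial$ and $S=\partial H$ for a matrix $H$. By definition $\{s,s\}=C([H,\partial H]\,dx)$. For commuting variables $u,v$ we have
\[u\sum_{i+j=p-2}(u+v)^iv^{j+1}=(u+v)^{p-1}v-v^p.\]
Let $u$ and $v$ act as $\partial$ on the first and second argument of $[H,H]$. Since $\partial^p=0$, this gives
\[\sum_{i+j=p-2}\partial^i[\partial H,\partial^{j+1}H]=\partial^{p-1}[H,\partial H].\]
We conclude by \eqref{E:Cartier}.
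\end{proof}

The next proposition is the key step.

\begin{prop}\label{P:straight}
If $E\in\cU(k)$, then every $s\in K(E)$ is straight.
\end{prop}
\begin{proof}
We know that $\psi(t)\equiv0\pmod{t^2}$. Suppose that $\psi(t)\equiv0\pmod{t^n}$ with $2\le n\le p-1$. We show that $\psi_n=0$.

Put $R=k[t]/(t^{n-1})$. The connection $\nabla+ts$ on $F^*E\otimes_kR$ has zero $p$-curvature. By Cartier descent \cite[Theorem 5.1]{Ka}, it is the canonical connection on $F^*E_R$ for a vector bundle $E_R$ on $X'_R$ deforming $E$. Since $\cU$ is open, $E_R\in\cU(R)$.

We also have $d\psi/dt\equiv0\pmod{t^{n-1}}$. By \eqref{E:derivatives}, this says that $s$, regarded as a section of $\cEnd(F^*E_R)\otimes\omega$, belongs to $K(E_R)$. Lemma~\ref{L:Petri}(1) gives $\{s,s\}=0$ for the bracket of $E_R$. Lemma~\ref{L:bracket} and \eqref{E:derivatives} turn this into
\[\frac{d^2\psi}{dt^2}\equiv0\pmod{t^{n-1}}.\]
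The coefficient of $t^{n-2}$ is $n(n-1)\psi_n$, and $n(n-1)$ is invertible in $k$.
\end{proof}

\begin{cor}\label{C:limit}
For every $E\in\Bun_r^d(k)$, the space $K(E)$ has a subspace of dimension $m$ which contains the scalars and consists of straight sections.
\end{cor}
\begin{proof}
Choose a family $\cE$ over a smooth connected pointed curve $(T,0)$ with $\cE_0\simeq E$ and general member in $\cU$. The direct image $\cK$ of $\cEnd(\cE)\otimes B$ on $T$ is a vector bundle of rank $m$. It contains $H^0(B)\otimes\cO_T$, and its fibre at $0$ injects into $K(E)$. For a local section of $\cK$, the coefficients $\psi_1,\dots,\psi_{p-1}$ are regular on $X^\circ\times T$ near $X^\circ\times\{0\}$. They vanish on general fibres by Proposition~\ref{P:straight}, so they vanish on the fibre over $0$.
\end{proof}

\begin{lemma}\label{L:commute}
Suppose that $s$ is straight and that $S$ is diagonalizable over an algebraic closure of $k(X)$. Then $[S,\dot S]=0$.
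\end{lemma}
\begin{proof}
We have $d\psi/dt=\delta_t^{p-2}\dot S$, and the coefficient of $t^{p-2}$ in it is $\ad(S)^{p-2}\dot S$. So this coefficient vanishes. As $\ad(S)$ is diagonalizable and $p-2\ge1$, it follows that $\ad(S)\dot S=0$.
\end{proof}

\subsection{Rank two}

\begin{lemma}\label{L:line}
Let $E$ have rank two, and let $s\in K(E)$ be non-zero, traceless and straight. Then there is a line subbundle $M^{-1}\subset\cEnd_0(E)$ with $s\in H^0(M^{-1}\otimes B)$.
\end{lemma}
\begin{proof}
It suffices to prove that $\dot S\in k(X)\,S$. Indeed, the line spanned by $S$ is then stable under the connection, so it descends to $k(X')$, and we take its saturation in $\cEnd_0(E)$.

If $\det S\ne0$, then $S$ has distinct eigenvalues. Its centralizer among traceless matrices is $k(X)\,S$, and Lemma~\ref{L:commute} applies.

If $\det S=0$, write $S=vw$ with $v$ a vector, $w$ a covector and $wv=0$. Put $c=w\dot v$. As operators, $S^2=0$ and $SDS=S\dot S=cS$. Consider the words with $(p+1)/2$ letters $S$ and $(p-1)/2$ letters $D$. All of them contain two adjacent letters $S$, except the alternating one. Hence
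\[\psi_{(p+1)/2}=SDS\cdots DS=c^{(p-1)/2}S.\]
Since $(p+1)/2\le p-1$, we get $c=0$. Thus $w\dot v=0$, and also $\dot wv=0$. In rank two this means that $\dot v$ is a multiple of $v$ and $\dot w$ is a multiple of $w$. So $\dot S$ is a multiple of $S$.
\end{proof}

\begin{prop}\label{P:rank2}
Let $p$ be odd. A general vector bundle $E$ of rank two and any given degree satisfies $H^0(\cEnd_0(E)\otimes B)=0$.
\end{prop}
\begin{proof}
Suppose not. Choose a smooth morphism $Y\to\cU$ from a connected variety, and let $\cE$ be the corresponding family. Its Kodaira--Spencer maps are surjective. After shrinking $Y$, there is a section $s$ of $\cEnd_0(\cE)\otimes B$ which is non-zero on every fibre.

By Proposition~\ref{P:straight} and Lemma~\ref{L:line}, the map $B^\vee\to\cEnd_0(\cE)$ defined by $s$ has generic rank one. The saturation of its image is a line subbundle outside a subset of codimension two in $X'\times Y$. Shrinking $Y$ again, we obtain a line subbundle
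\[\xi:\cM^{-1}\hookrightarrow\cEnd_0(\cE).\]
We may also assume that $\det\xi$ is either identically zero or non-zero on every fibre.

Let $E$ and $M$ be the restrictions to a fibre, and put $A=\cEnd_0(E)$ and $\ell=\deg M$. The section $s$ is a non-zero map $M\to B$, so Lemma~\ref{L:Tango} gives
\begin{equation}\label{E:upper}
3\ell\le2g-2,\quad\text{with equality only if $p=3$ and $F^*M\simeq\omega$.}
\end{equation}

(a) \emph{Suppose $\det\xi=0$.} The kernel of $\xi$ is a line subbundle of $\cE$. Its restriction $N\subset E$ satisfies $\cHom(N,E/N)\simeq M$. This subbundle extends to every first-order deformation of $E$, so the surjection $H^1(\cEnd(E))\to H^1(M)$ is zero. Then $H^1(M)=0$ and $\ell\ge g-1$, contradicting \eqref{E:upper}.

(b) \emph{Suppose $\det\xi\ne0$.} The map
\[A\to\cHom(M^{-1},A/M^{-1}),\qquad\eta\mapsto[\eta,\xi],\]
is generically surjective, hence surjective on $H^1$. It is also zero on $H^1$, since $M^{-1}\subset A$ extends to every first-order deformation of $E$. The target therefore has no $H^1$. It has rank $2$ and degree $3\ell$, so $3\ell\ge2g-2$.

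Thus equality holds in \eqref{E:upper} on every fibre. By Lemma~\ref{L:Tango}, the classifying map $Y\to\Pic(X')$ of $\cM$ has finite image, so it is constant. Consequently $\xi\in H^0(A\otimes M)$ extends to every first-order deformation of $E$ with $M$ kept fixed. In other words,
\[[\,\cdot\,,\xi]:H^1(A)\to H^1(A\otimes M)\]
is zero. By Serre duality, every section of $A\otimes M^{-1}\otimes\omega'$ commutes with $\xi$, and so is a section of $M^{-2}\otimes\omega'$. This line bundle has degree $\ell$, and $\chi(A\otimes M)=1-g$. We obtain
\[\ell+1\ge h^0(A\otimes M^{-1}\otimes\omega')=h^0(A\otimes M)+g-1\ge g.\]
But $\ell+1=(2g+1)/3<g$, a contradiction.
\end{proof}

\subsection{Higher rank}

\begin{prop}\label{P:odd}
Theorem~\ref{T:vb} holds when $p$ is odd.
\end{prop}
\begin{proof}
The case $r=1$ is trivial, and $r=2$ is Proposition~\ref{P:rank2}. Let $r\ge3$, and assume the result in rank $r-1$. Choose $W$ of rank $r-1$ and degree zero such that
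\[K(W)=H^0(B)\cdot\id_W,\qquad H^0(W\otimes B)=H^0(W^\vee\otimes B)=0.\]
This is possible because these are non-empty open conditions on $\Bun_{r-1}^0$, by induction and by Lemma~\ref{L:twist}.

Suppose that $m>a$ for $\Bun_r^0$. Take any class $e\in H^1(W)$, and let
\[0\to W\to E\xrightarrow{\ \lambda\ }\cO_{X'}\to0\]
be the corresponding extension. We claim that there is an effective divisor $Z$ such that
\begin{equation}\label{E:Z}
\Hom(\cO(Z),B)\ne0\qquad\text{and}\qquad e\in\ker\big(H^1(W)\to H^1(W(Z))\big).
\end{equation}

Every element of $K(E)$ preserves $W$, since $H^0(W^\vee\otimes B)=0$, and it acts on $W$ as a scalar. By Corollary~\ref{C:limit} there is therefore a non-zero straight section $s$ which vanishes on $W$. Write $s=\sigma\circ\lambda$ with $\sigma\in H^0(E\otimes B)$. The section $\beta=\lambda(\sigma)\in H^0(B)$ is non-zero, because $H^0(W\otimes B)=0$.

Put $\sigma=u\,dx$ and $\beta=b\,dx$, so that $S=u\lambda$ and $\lambda(u)=b\ne0$. Then $S^2=bS$, so $S$ is diagonalizable. As $\lambda$ is horizontal, Lemma~\ref{L:commute} gives
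\[0=[S,\dot S]=(\dot b\,u-b\,\dot u)\lambda.\]
Hence $v=u/b$ is horizontal. It is thus a rational section of $E$, with $\lambda(v)=1$ and $\sigma=v\otimes\beta$. It has no zeros, and it spans a line subbundle $\cO(-Z)\subset E$, where $Z$ is its divisor of poles. The section $\sigma$ lies in $\cO(-Z)\otimes B$, and the extension splits over $\cO(-Z)\subset\cO_{X'}$. This proves \eqref{E:Z}.

We now count dimensions. Let $\ell=\deg Z$, so that $p\ell\le2g-2$ by Lemma~\ref{L:Tango}. The kernel in \eqref{E:Z} is a quotient of $H^0(W(Z)/W)$, which has dimension $(r-1)\ell$. The divisor $Z$ depends on at most $\ell$ parameters. So the classes $e$ obtained from divisors of degree $\ell$ lie in a subvariety of dimension at most
\[r\ell\le\frac{2r}{p}(g-1)\le(r-1)(g-1)\le h^1(W).\]
The first two inequalities are both equalities only if $r=p=3$ and $3\ell=2g-2$. In that case Lemma~\ref{L:Tango} confines $Z$ to finitely many linear systems. Each has dimension less than $\ell$, so the subvariety has dimension less than $r\ell$.

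In all cases, the classes satisfying \eqref{E:Z} lie in a proper closed subset of $H^1(W)$. Since $e$ was arbitrary, this is a contradiction.
\end{proof}

\subsection{Characteristic two}\label{S:two}
Now let $p=2$ and let $r\ge3$ be odd. Then $B$ is a line bundle of degree $g-1$ with $B^{\otimes2}\simeq\omega'$, and $\{s,\tilde s\}$ is the commutator $[s,\tilde s]$. If $a=0$, the trivial bundle proves the theorem, so we assume $a\ge1$. By Lemma~\ref{L:Petri}(2), it is enough to find a bundle $E$ of degree zero and a class $\eta$ such that $b_\eta$ is non-degenerate on $K(E)$ modulo scalars.

We use the following triangular bundles. Choose finitely many distinct \emph{marked points} of $X'$, each with a \emph{type} $(i,i+1)$ or $(i,i+2)$. Choose line bundles $L_1,\dots,L_r$ of degree zero, and put $L_{ij}=L_i\otimes L_j^{-1}$. For a marked point $z$ of type $(i,j)$, let $\nu_z$ be a rational section of $L_{ij}$ with a simple pole at $z$, viewed as a matrix whose only non-zero entry is in position $(i,j)$. Let $E$ be the bundle which agrees with $E_0=\bigoplus L_i$ away from the marked points and has stalk $(1+\nu_z)E_{0,z}$ at each marked point $z$. It is an iterated extension of the $L_i$.

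All points will be chosen first, and the $L_i$ are then taken general. A general line bundle of degree $g-1$ has no cohomology. We may therefore assume that
\begin{equation}\label{E:general}
H^0(L_{ij}\otimes B(\Delta))=H^1(L_{ij}\otimes B(\Delta))=0\qquad(i\ne j)
\end{equation}
for $\Delta=0$ and for the finitely many divisors $\Delta$ of degree zero used below. Suppose that $\Delta=\sum_{l=1}^n z_l-\sum_{l=1}^n y_l$ with all $2n$ points distinct. Then \eqref{E:general} has the following meaning:
\begin{itemize}
\item[$(*)$] a section of $L_{ij}\otimes B(\sum z_l)$ exists with any prescribed polar parts at the $z_l$, it is unique, and the map from its polar parts to its values at the $y_l$ is bijective.
\end{itemize}

By \eqref{E:general} with $\Delta=0$, every $s\in K(E)$ is upper triangular, and taking the diagonal is an isomorphism $K(E)\simeq H^0(B)^r$. Put
\[d_i=s_{ii}-s_{i+1,i+1},\qquad u_i=s_{i,i+1},\qquad w_i=s_{i,i+2}.\]
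The $d_i$ identify $K(E)$ modulo scalars with $H^0(B)^{r-1}$. For upper triangular $s$ we have $\nu_zs\nu_z=0$, so the condition on $s$ at a marked point $z$ is that $s+[s,\nu_z]$ be regular. This has two consequences.
\begin{enumerate}
\item[(i)] The section $u_i+d_i\nu_z$ is regular at each point $z$ of type $(i,i+1)$, and $u_i$ is regular at all other points.
\item[(ii)] If all the $u_j$ vanish, then $w_i+(d_i+d_{i+1})\nu_z$ is regular at each point $z$ of type $(i,i+2)$, and $w_i$ is regular at all other points.
\end{enumerate}
The entries of a commutator near the diagonal are
\begin{align}
[s,\tilde s]_{i,i+1}&=d_i\tilde u_i-\tilde d_iu_i,\label{E:first}\\
[s,\tilde s]_{i,i+2}&=(d_i+d_{i+1})\tilde w_i-(\tilde d_i+\tilde d_{i+1})w_i+u_i\tilde u_{i+1}-\tilde u_iu_{i+1}.\label{E:second}
\end{align}
Trivialize the fibres of all line bundles at the chosen points. The value of a matrix entry at an unmarked point is then a linear form on $H^0(\cEnd(E)\otimes\omega')$. By Serre duality, every linear combination of such values is given by a class $\eta$.

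\begin{prop}\label{P:two}
Theorem~\ref{T:vb} holds when $p=2$ and $r$ is odd.
\end{prop}
\begin{proof}
(a) \emph{The case $a=1$.} Let $\sigma$ span $H^0(B)$. It vanishes at some point $y$, since $\deg B>0$. For each $i\le r-1$ mark one point $z_i$ of type $(i,i+1)$ with $\sigma(z_i)\ne0$. Write $d_i=c_i\sigma$. By (i) and $(*)$, we have $u_i=c_iU_i$ for a fixed section $U_i$ with $U_i(y)\ne0$. Since every $d_i$ vanishes at $y$, formula \eqref{E:second} gives
\[\sum_{i\text{ odd}}[s,\tilde s]_{i,i+2}(y)=\sum_{i\text{ odd}}U_i(y)U_{i+1}(y)\,(c_i\tilde c_{i+1}-\tilde c_ic_{i+1}).\]
Here $i$ runs through $1,3,\dots,r-2$. This form is non-degenerate on $k^{r-1}$.

(b) \emph{The case $a\ge2$.} Put $n=\lfloor a/2\rfloor$. For $i=1,\dots,r-1$ in turn, choose general points $z_{i1},\dots,z_{in},y_{i1},\dots,y_{in}$, and mark the $z_{il}$ with type $(i,i+1)$. The evaluation map
\[(\mathbf z_i,\mathbf y_i):H^0(B)\to k^n\oplus k^n\]
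at these points is surjective.

If $a$ is odd, its kernel is spanned by a section $\sigma_i$. We may assume that $\sigma_i(z_{i+1,1})\ne0$, so that $\sigma_i$ and $\sigma_{i+1}$ are linearly independent. In this case we also choose, for each odd $i\le r-2$, two further points $z_i,y_i$ which impose independent conditions on the span of $\sigma_i$ and $\sigma_{i+1}$. We mark $z_i$ with type $(i,i+2)$.

By (i) and $(*)$, the vector of values of $u_i$ at the points $y_{il}$ is $\Gamma_i\mathbf z_i(d_i)$ for an invertible matrix $\Gamma_i$. Formula \eqref{E:first} gives
\[b_1(s,\tilde s):=\sum_{i,l}[s,\tilde s]_{i,i+1}(y_{il})
=\sum_i\Big(\mathbf y_i(d_i)^{\mathsf T}\Gamma_i\mathbf z_i(\tilde d_i)-\mathbf y_i(\tilde d_i)^{\mathsf T}\Gamma_i\mathbf z_i(d_i)\Big).\]
So the radical of $b_1$ is defined by $\mathbf z_i(d_i)=\mathbf y_i(d_i)=0$ for all $i$. If $a$ is even, it is zero modulo scalars and we are done.

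If $a$ is odd, the radical is given by $d_i=c_i\sigma_i$, and all the $u_i$ vanish on it. For odd $i$ put $h_i=c_i\sigma_i+c_{i+1}\sigma_{i+1}$. By (ii) and $(*)$, we have $w_i(y_i)=\gamma_ih_i(z_i)$ for a constant $\gamma_i\ne0$. On the radical of $b_1$, formula \eqref{E:second} therefore gives
\[b_2(s,\tilde s):=\sum_{i\text{ odd}}[s,\tilde s]_{i,i+2}(y_i)
=\sum_{i\text{ odd}}\gamma_i\big(h_i(y_i)\tilde h_i(z_i)-\tilde h_i(y_i)h_i(z_i)\big).\]
This is non-degenerate in the variables $c_1,\dots,c_{r-1}$, by the choice of $z_i$ and $y_i$. Hence $b_1+tb_2$ is non-degenerate modulo scalars for general $t\in k$.
\end{proof}

Propositions~\ref{P:odd} and \ref{P:two} together prove Theorem~\ref{T:vb}.

\section{Proof of Theorem~\ref{T:G}}

\subsection{Trivial subrepresentations and quotients}

\begin{lemma}\label{L:trivial}
If $G$ does not satisfy condition (2) of Theorem~\ref{T:G}, then the $G$-module $\fg$ has a trivial submodule or a trivial quotient of dimension one.
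\end{lemma}
\begin{proof}
If $G$ is not semisimple, the Lie algebra of its central torus is a non-zero trivial submodule. Otherwise, let $Q\subset\Lambda\subset P$ be the root lattice, the character lattice of a maximal torus, and the weight lattice. The index $[P:Q]$ is the determinant of the Cartan matrix, so $p$ divides $[\Lambda:Q]$ or $[P:\Lambda]$.

In the first case, the scheme-theoretic centre has non-zero Lie algebra $\Hom(\Lambda/Q,k)$. In the second case, the differential of the simply connected cover of $G$ is bijective on root spaces but is not surjective. Its cokernel is a non-zero $G$-module whose only weight is zero, and such a module is trivial.
\end{proof}

\subsection{Subgroups of type $A$}

\begin{lemma}\label{L:subgroup}
If $G$ satisfies condition (2) of Theorem~\ref{T:G}, then there is a homomorphism
\[H=\textstyle\prod_i\SL_{n_i}\to G,\qquad p\nmid n_i,\]
which is injective on Lie algebras and such that $\fg/\fh$ has no zero weight for a maximal torus of $H$.
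\end{lemma}
\begin{proof}
The table in the Appendix gives, for each simple factor of $G$, a closed subsystem of roots of full rank whose components have types $A_{n_i-1}$ with $p\nmid n_i$. A maximal torus $T$ and the corresponding root subgroups generate a semisimple subgroup with this root system \cite[\S13.1]{MT}. Let $H$ be its simply connected cover.

The kernel of the covering is contained in $\prod\mu_{n_i}$, so it is \'etale, and $\fh\to\fg$ is injective. The weights of $\fg/\fh$ are the remaining roots of $G$. They are non-trivial on the maximal torus of $H$, because this torus maps onto $T$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:G}}
The stack $\Bun_G^0(X')$ is irreducible. By Lemma~\ref{L:etale}, we must decide whether it contains a bundle $E$ with $H^0(\fg_E\otimes B)=0$. If $X$ is ordinary, the trivial bundle has this property.

Suppose that (2) holds, and take $H$ as in Lemma~\ref{L:subgroup}. On the irreducible stack $\Bun_H(X')$ consider the two open conditions
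\[H^0(\fh_E\otimes B)=0,\qquad H^0((\fg/\fh)_E\otimes B)=0.\]
The first is non-empty by Theorem~\ref{T:vb}. Indeed, $\cEnd=\cO\oplus\cEnd_0$ in rank prime to $p$, and a bundle of degree zero acquires trivial determinant after a twist by a line bundle. The second is non-empty by Lemma~\ref{L:twist}. An $H$-bundle satisfying both induces a $G$-bundle with $H^0(\fg_E\otimes B)=0$. This $G$-bundle lies in $\Bun_G^0(X')$, since $\Bun_H(X')$ is connected.

Finally, suppose that neither (1) nor (2) holds, and let $E$ be any $G$-bundle. By Lemma~\ref{L:trivial}, either $H^0(B)$ injects into $H^0(\fg_E\otimes B)$, or $H^1(\fg_E\otimes B)$ surjects onto $H^1(B)$. In both cases $h^0(\fg_E\otimes B)\ge a>0$, so $\Ver_G$ is not \'etale at $E$. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{C:SU}]
The Cartan matrix of $\SL_r$ has determinant $r$, so $\Ver_{\SL_r}$ is \'etale on a dense open substack. The image of this substack is open, hence a general stable bundle has stable pull-back. Over the stable loci, the stacks are $\mu_r$-gerbes over the moduli spaces, and $\mu_r$ is \'etale. It follows that $V_r$ is generically \'etale.

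If $F^*E$ is stable, then so is $E$. The stable loci of the two stacks are irreducible, of finite type and of the same dimension. Therefore the fibre of $\Ver_{\SL_r}$ over a general bundle is non-empty and lies in the \'etale locus. By Cartier descent, this fibre is the scheme of $\SL_r$-connections with zero $p$-curvature.
\end{proof}

For the second corollary we use the following theorem of Hrushovski \cite{Hr}, in the form given by Varshavsky \cite[Theorem 0.1, Corollary 0.2]{Va}. Let $Y$ be an irreducible variety over $\overline\bF_p$ defined over $\bF_q$, with Frobenius endomorphism $\varphi$. Let $c_1,c_2:U\to Y$ be dominant morphisms from an irreducible variety. Then the points $u$ such that $c_2(u)=\varphi^j(c_1(u))$ for some $j\ge1$ are dense in $U$.

\begin{proof}[Proof of Corollary~\ref{C:pi1}]
Choose a model of $X$ over $\bF_q$, and let $\pi:X\to X$ be its $k$-linear $q$-Frobenius. Let $Y\subset\SU_X(r)$ be the stable locus. The rational map $\Phi=\pi^*:Y\dashrightarrow Y$ is defined over $\bF_q$. It is a composite of generalized Verschiebung maps, so it is generically \'etale by Corollary~\ref{C:SU}. Let $U\subset Y$ be the dense open set of bundles $E$ such that $\pi^*E$ is stable and $\Phi$ is \'etale at $E$. It is preserved by $\varphi$.

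The bundles $E\in U$ with $\Phi(E)=\varphi^j(E)$ for some $j\ge1$ are dense. For such a bundle, $\Phi^i(E)=\varphi^{ij}(E)$ lies in $U$ for all $i$. Choose $N\ge1$ with $\varphi^N(E)=E$, so that also $\Phi^N(E)=E$.

Put $\mathbf q=q^N$. The absolute $\mathbf q$-Frobenius $\mathbf F$ of $X$ is the composite of $\pi^N$ and an automorphism of the scheme $X$ which acts on $Y$ as $\varphi^N$. Hence there is an isomorphism $\mathbf F^*E\simeq E$, which we scale to respect the trivialization of $\det E$. By Lange--Stuhler \cite{LS}, we have $E=E_\rho$ for a representation $\rho:\pi_1(X)\to\SL_r(\bF_{\mathbf q})$.

Since $\Phi^N$ is \'etale at $E$, the semilinear endomorphism $\mathbf F^*$ of $H^1(X,\cEnd_0(E))$ is bijective. The Artin--Schreier sequence of \'etale sheaves
\[0\to\ad^0\rho\to\cEnd_0(E)\xrightarrow{\ 1-\mathbf F^*\ }\cEnd_0(E)\to0\]
identifies $H^1(\pi_1(X),\ad^0\rho)$ with its fixed vectors, because $H^0(X,\cEnd_0(E))=0$. The fixed vectors of a bijective $\mathbf q$-linear map form an $\bF_{\mathbf q}$-structure on the space. Their dimension is therefore $h^1(X,\cEnd_0(E))=(r^2-1)(g-1)$.
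\end{proof}

\appendix
\section{}

The table lists the closed subsystems used in Lemma~\ref{L:subgroup}. They are obtained by the procedure of Borel and de Siebenthal \cite{BdS}, which repeatedly deletes a node from an extended Dynkin diagram.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Type of $G$ & Cartan determinant & Characteristic & Subsystem\\
\hline\hline
$A_n$ & $n+1$ & $p\nmid n+1$ & $A_n$\\ \hline
$B_n$, $C_n$ & $2$ & $p\ne2$ & $A_1^n$\\ \hline
$D_{2n}$ & $4$ & $p\ne2$ & $A_1^{2n}$\\ \hline
$D_{2n+1}$ & $4$ & $p\ne2$ & $A_1^{2n-2}\times A_3$\\ \hline
$E_6$ & $3$ & $p\ne3$ & $A_2^3$\\ \hline
$E_7$ & $2$ & $p\ne2$ & $A_1^7$\\ \hline
$G_2$, $F_4$, $E_8$ & $1$ & $p\ne3$ & $A_2$, $A_2^2$, $A_2^4$\\ \hline
$G_2$, $F_4$, $E_8$ & $1$ & $p=3$ & $A_1^2$, $A_1^4$, $A_1^8$\\ \hline
\end{tabular}
\end{center}

\end{document}
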